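\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{char}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The number of quantifiers in universal definitions of rings of $S$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
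Rings of $S$-integers of global function fields are universally definable, and Sun has shown that three quantifiers suffice. Assuming that Tate--Shafarevich groups of elliptic curves are finite, we show that two quantifiers do not suffice once the characteristic is large compared with the complexity of the definition. Under this assumption, three is exactly the number of quantifiers needed to define $\FF_p[t]$ in $\FF_p(t)$ with bounded degree for infinitely many $p$. We also show, unconditionally, that two-quantifier definitions of bounded complexity would have to rely on points of unbounded height on curves of genus one.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's Tenth Problem over a ring asks for an algorithm that decides whether a polynomial equation has a solution in that ring. Attempts to carry a negative answer from a ring to its field of fractions lead to the question of how simply the ring can be defined inside the field.

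\begin{defn}
A subset $A$ of a field $K$ is \emph{universally definable with $m$ quantifiers} if there is a Boolean combination $\theta$ of polynomial equations over $K$ such that
\[
x\in A\iff \theta(x,y_1,\dots,y_m)\text{ has no solution }(y_1,\dots,y_m)\in K^m .
\]
\end{defn}

Following J.~Robinson \cite{Rob49} and Poonen \cite{Poo09}, Koenigsmann \cite{Koe16} proved that $\ZZ$ is universally definable in $\QQ$, and Park \cite{Par13} treated number fields. Now let $K$ be a global function field, let $S$ be a finite nonempty set of primes of $K$, and let $\OO_S$ be the ring of functions with no pole outside $S$. Eisentr\"ager and Morrison \cite{EM18} proved that $\OO_S$ is universally definable in $K$ when $\ch K$ is odd. Daans removed the restriction on the characteristic and obtained definitions with $37$ and then $10$ quantifiers \cite{Daa21,Daa24}. Sun lowered this number to $7$ \cite{Sun26a} and then to $3$ \cite[Theorem 1.2]{Sun26b}. In another direction, $\FF_q[t]$ is now known to be existentially definable in $\FF_q(t)$ \cite{PV26,Feh26}.

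One quantifier is never enough, by Hilbert's irreducibility theorem \cite{DDF,Daa24}. So the remaining question is whether the optimal number is two or three. Sun conjectures that it is three \cite[Conjecture 1.2]{Sun26b}. We prove an asymptotic form of this conjecture, in which the size of a definition is measured as follows. Write $h(a)$ for the degree of the pole divisor of $a\in K$.

\begin{defn}
The triple $(K,S,\theta)$ has \emph{complexity at most $d$} if $K$ has genus at most $d$, the degrees of the primes in $S$ add up to at most $d$, and $\theta$ involves at most $d$ polynomials, each of degree at most $d$ and with coefficients of height at most $d$.
\end{defn}

For $\FF_q[t]$ and a single equation, bounding the complexity amounts to bounding the total degree in $t,x,y_1,\dots,y_m$. The constants from $\FF_q$ are arbitrary. Our main theorem is proved in Section~\ref{sec:two}.

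\begin{thm}\label{main}
For every $d$ there is a constant $c(d)$ with the following property. Let $(K,S,\theta(x,y,z))$ have complexity at most $d$, with $\ch K>c(d)$, and assume that $\Sha(E/K)$ is finite for every elliptic curve $E/K$. If $\theta(x,y,z)$ has no solution in $K^2$ for any $x\in\OO_S$, then it also has no solution for some $x\notin\OO_S$ with $h(x)\le c(d)$. In particular, $\theta$ does not give a universal definition of $\OO_S$.
\end{thm}

The finiteness assumption is equivalent to the conjecture of Birch and Swinnerton-Dyer for elliptic curves over $K$. Without it we obtain the following.

\begin{thm}\label{uncond}
For every $d$ and every function $f\colon\mathbb N\to\mathbb N$ there is a constant $c(d,f)$ with the following property. Let $(K,S,\theta(x,y,z))$ have complexity at most $d$, with $\ch K>c(d,f)$, and suppose that $\theta(x,y,z)$ has no solution in $K^2$ for any $x\in\OO_S$. Then there is an $x\notin\OO_S$ such that every solution $(y,z)\in K^2$ of $\theta(x,y,z)$ lies on a genus one component of the set defined by $\theta(x,\cdot,\cdot)$ and satisfies $h(y)+h(z)>f(h(x))$.
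\end{thm}

In Section~\ref{sec:three} we check that Sun's construction can be carried out with bounded complexity. This shows that Theorem~\ref{main} is sharp.

\begin{thm}\label{exact}
Assume that $\Sha(E/\FF_p(t))$ is finite for all primes $p$ and all elliptic curves $E$. Let $m$ be the least integer such that, for some $d$ and infinitely many $p$, the ring $\FF_p[t]$ has a universal definition in $\FF_p(t)$ with $m$ quantifiers and complexity at most $d$. Then $m=3$.
\end{thm}

These results fall short of Sun's conjecture. Theorem~\ref{main} is conditional, we do not compute $c(d)$, and we do not exclude a two-quantifier definition whose complexity is large compared with the characteristic.

A formula with two quantifiers describes a family of curves parametrized by $x$. We start from an $S$-integer, where there is no solution, and deform it to a function with new poles. Geometrically we smooth a comb, as in the work of Graber, Harris, Mazur and Starr \cite{GHMS04,GHMS05} and of Koll\'ar \cite{Kol08} over large constant fields. The monodromy of the resulting family is computed by Katz's method of moments \cite{Kat05}.

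Over a finite constant field, geometric arguments of this kind miss the main difficulty. If the Jacobian of a curve of genus one has root number $-1$, then one expects a rational point on it that comes from no algebraic family, and this point may make the curve soluble. The corresponding Selmer class cannot be removed. We use the monodromy to control its direction $\ell$-adically, and we choose a direction for which a solution at the new function would force a solution at the original $S$-integer.

\section{Local systems on graphs of rational functions}\label{sec:graphs}

\subsection{Background and definitions}

Let $B$ be a smooth projective geometrically connected curve of genus $g_B$ over a field $k$ of characteristic zero. A bar over a variety denotes base change to an algebraic closure. Let $X$ be the coordinate on $\PP^1$. Fix a dense open set $B^\circ\subset B$ and an open set $Y\subset B^\circ\times\mathbb A^1$ whose complement in $B^\circ\times\PP^1$ is finite \'etale over $B^\circ$. Put $\Delta=(B\times\PP^1)\setminus Y$.

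For a rational function $x$ on $B$, let $U_x=\{b:(b,x(b))\in Y\}$, which we view as a curve in $Y$. If $C$ is a family over $Y$, then $C_x$ denotes its fibre at the generic point of $U_x$. We call $x$ \emph{transversal} if its graph meets $\Delta$ transversally, at smooth points of $\Delta$. Throughout this section we assume:
\begin{equation}\label{A}
\text{the function $0$ is transversal, and $\pi_1(\ov U_0)\to\pi_1(\ov Y)$ is surjective.}
\end{equation}

Choose distinct points $b_1,\dots,b_n\in U_0(k)$ with $n\ge 2g_B+9$. View the Riemann--Roch space $\mathcal L=L(b_1+\dots+b_n)$ as an affine space. Let $\XX\subset\mathcal L$ be the open set of transversal functions with a pole at every $b_j$. The sets $B\setminus U_x$ form a finite \'etale cover of $\XX$.

Fix $\psi\in\mathcal L(k)$ with a pole at every $b_j$. Let $\mathcal B$ be the blow-up of $B_{k[[\epsilon]]}$ at the points $b_j$ of the special fibre. The graph of $\epsilon\psi$ extends to a morphism $\mathcal B\to B\times\PP^1$, which identifies the special fibre with the comb
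\[
(B\times\{0\})\cup\bigcup_j(\{b_j\}\times\PP^1).
\]
The comb is transversal to $\Delta$ and its nodes lie in $Y$. So the preimage of $\Delta$ in $\mathcal B$ is finite \'etale over $k[[\epsilon]]$, and $\epsilon\psi\in\XX(k((\epsilon)))$. In particular $\XX$ is nonempty.

Away from the fibres over the $b_j$, the graphs of the functions in $\mathcal L$ are hyperplane sections for the map given by $X$ and a basis of $\mathcal L$. This map has two-dimensional image. By Bertini's theorem \cite[Theorem 1.1]{FL81},
\begin{equation}\label{surj}
\pi_1(\ov U_x)\to\pi_1(\ov Y)\text{ is surjective}
\end{equation}
for general $x$. It then holds for all $x\in\XX$, since the curves $U_x$ form a topologically locally trivial family.

All these data are defined over a finitely generated subring $R\subset k$, smooth over $\ZZ$. We enlarge $R$ whenever necessary, and we invert in it $6$ and the finitely many primes $\ell$ that occur. A \emph{reduction} is a homomorphism from $R$ to a finite field. Put $\Pi=\pi_1(\XX_R)$, and let $\ov\Pi$ be the image of $\pi_1(\ov\XX)$, which is the kernel of $\Pi\to\pi_1(\operatorname{Spec}R)$.

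By a \emph{constituent} we mean an irreducible $\ov\QQ_\ell$-sheaf on $\ov Y$ which has finite monodromy or is a summand of the Tate module of an abelian scheme over $Y$. For a constituent or a rational Tate module $\VV$, put
\[
H(\VV)_x=H^1(\ov B,j_*\VV)\subset H^1(\ov U_x,\VV),\qquad j\colon U_x\hookrightarrow B.
\]
By tameness these groups form a lisse sheaf $H(\VV)$ on $\ov\XX$, and on $\XX_R$ when $\VV$ is defined over $R$ \cite[XIII]{SGA1}. By \cite{Del80} this sheaf is pure, so its geometric monodromy group has semisimple identity component. We can therefore write uniquely
\[
H(\VV)=I(\VV)\oplus N(\VV),
\]
where $\pi_1(\ov\XX)$ acts trivially on $I(\VV)$ and has no invariants on $N(\VV)$.

If $V=V_\ell E$ for an elliptic curve $E$ over $Y$, then the cup product is a nondegenerate $\Pi$-invariant symmetric form on $H(V)$. The two summands are orthogonal and $\Pi$-stable. For an orthogonal transformation $g$ of a space $W$ we write
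\[
\sgn(g\mid W)=\det(-g\mid W)=(-1)^{\dim W^g}.
\]

\subsection{The monodromy group}

The fundamental group of a fibre of $\ov Y\to\ov B{}^\circ$ has normal image in $\pi_1(\ov Y)$. So a constituent is either pulled back from $\ov B{}^\circ$, or has no invariants on the fibres. In the first case $N(\VV)=0$. In the second case we call $\VV$ \emph{moving}.

\begin{prop}\label{mono}
Let $\cC$ be a finite set of moving constituents, and let $r\ge9$. If $n$ is large in terms of $Y$, $\cC$ and $r$, then the following hold.
\begin{enumerate}
\item For $\VV\in\cC$ we have $\dim N(\VV)\ge r$. The identity component of the geometric monodromy group of $N(\VV)$ is $\mathrm{SO}$, $\mathrm{Sp}$ or $\mathrm{SL}$, according as $\VV$ is symplectic, orthogonal or not self-dual.
\item For each $\ell$, the Lie algebra of the joint geometric monodromy group is the product of these simple Lie algebras, with one factor for each $\ell$-adic $\VV\in\cC$ up to isomorphism and duality.
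\end{enumerate}
\end{prop}

\begin{proof}
Geometric monodromy groups do not change under a sufficiently general reduction \cite[Theorem 8.18.2]{Kat90}. So we may work over a finite field over which each $\VV$ is defined and, after a twist, pure of weight $0$. Let $\FF_Q$ run through its finite extensions. Let $a(b,\xi)$ be the trace function of $\VV$, extended by zero outside $Y$. Put
\[
m(b)=Q^{-1}\sum_{\xi\in\FF_Q}a(b,\xi),\qquad \mu=-Q^{-3/2}\sum_{y\in Y(\FF_Q)}a(y).
\]
Since $\VV$ is moving, Deligne's bounds give $m(b)=O(Q^{-1/2})$ and
\begin{equation}\label{mean}
\mu=Q^{-3/2}\Tr(\Fr\mid H^3_c(\ov Y,\VV))+O(Q^{-1/2}).
\end{equation}
For $x\in\mathcal L(\FF_Q)$ put
\[
Z(x)=-Q^{-1/2}\sum_{b\in B(\FF_Q)\setminus\{b_1,\dots,b_n\}}\bigl(a(b,x(b))-m(b)\bigr).
\]
If $x\in\XX(\FF_Q)$, then $\VV$ has no invariants or coinvariants on $\ov U_x$ by \eqref{surj}. The trace formula gives
\[
Q^{-1/2}\Tr(\Fr\mid H(\VV)_x)=\mu+Z(x)+O(Q^{-1/2}).
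\]

Let $x$ be uniformly distributed in $\mathcal L(\FF_Q)$. By Riemann--Roch its values at any ten points other than the $b_j$ are independent and uniform. Expand the expectation of a product of at most ten variables $Z$ or $\ov Z$, attached to members of $\cC$. A term in which some point $b$ occurs exactly once vanishes. The remaining terms in which some point occurs three or more times contribute $O(Q^{-1/2})$. Hence the expectation is, up to $o(1)$, the sum over all pairings of the factors of the products of their covariances. If $Z$ and $Z'$ are attached to $\VV$ and $\VV'$, then
\[
\mathbb E(ZZ')=Q^{-2}\sum_{y\in Y(\FF_Q)}a(y)a'(y)+o(1).
\]
Its absolute value tends to $1$ if $\VV'\cong\VV^\vee$ geometrically, and to $0$ otherwise. Complex conjugation corresponds to duality. It follows that
\begin{equation}\label{moments}
\mathbb E|Z|^8\to\begin{cases}105&\text{if $\VV$ is self-dual,}\\24&\text{otherwise,}\end{cases}
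\qquad
\mathbb E|ZZ'|^2\to1\quad\text{if }\VV'\not\cong\VV,\VV^\vee .
\end{equation}
The tenth moments are bounded and $\XX(\FF_Q)$ has density $1-O(Q^{-1})$. By H\"older's inequality, \eqref{moments} also holds for averages over $\XX(\FF_Q)$, and the average of $Z$ there tends to $0$.

For a sheaf of weight $0$ on $\XX$, the average of the trace function is the trace of Frobenius on the geometric invariants, up to $o(1)$. Hence $Q^{-1/2}\Tr(\Fr\mid I(\VV))=\mu+o(1)$. Comparing with \eqref{mean} for all $Q$, we find:
\begin{equation}\label{eig}
\text{the eigenvalues on $I(\VV)$ occur, with multiplicity, on $H^3_c(\ov Y,\VV)(1)$.}
\end{equation}
We also find that $Z(x)$ is the normalized trace on $N=N(\VV)$, up to $o(1)$. So the limits in \eqref{moments} are the dimensions of the geometric invariants in $(\operatorname{End}N)^{\otimes4}$ and in $\operatorname{End}N\otimes\operatorname{End}N(\VV')$.

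Some component of $\Delta$ that dominates $B$ has nontrivial local monodromy on $\VV$, and it meets the graph of $x$ in at least $n$ points. By the Euler characteristic formula, $\dim H(\VV)\ge n-2\operatorname{rank}\VV$. By \eqref{eig}, $\dim I(\VV)$ is bounded independently of $n$. Thus $\dim N\ge r$ for large $n$.

The monodromy group of $N$ lies in $\mathcal G=\mathrm O(N)$, $\mathrm{Sp}(N)$ or $\mathrm{GL}(N)$ respectively. By \eqref{moments} it has the same invariants in $(\operatorname{End}N)^{\otimes4}$ as $\mathcal G$. When $\dim N\ge9$, a closed reductive subgroup of $\mathcal G$ with this property contains $[\mathcal G,\mathcal G]$. This is Larsen's conjecture, proved by Guralnick and Tiep \cite[Theorem 1.4]{GT05}. This proves (1).

The Lie algebra in (2) is semisimple, and it acts on each $N(\VV)$ through one simple factor. If $N(\VV)$ and $N(\VV')$ share a factor, then its adjoint representation occurs in both endomorphism algebras. Their tensor product then has two independent invariants, so $\VV'\cong\VV$ or $\VV^\vee$ by \eqref{moments}.
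\end{proof}

\begin{lem}\label{inv}
Let $V=V_\ell E$ for an elliptic curve $E$ over $Y$. After enlarging $R$, the following holds for every reduction. If Frobenius has the eigenvalue $1$ on $I(V)$, then it has the eigenvalue $1$ on $H^1(\ov U_0,V)$.
\end{lem}

\begin{proof}
If $V$ is pulled back from $B^\circ$, then $H(V)$ is a subspace of $H^1(\ov U_0,V)$. Otherwise all constituents of $V$ are moving, because $\det V$ is geometrically trivial. The proof of \eqref{eig} then applies to $V$ in every reduction. So $1$ is an eigenvalue on $H^3_c(\ov Y,V)(1)$, and hence on its dual $H^1(\ov Y,V)$. By \eqref{A} this group injects into $H^1(\ov U_0,V)$. This remains true in every reduction once $R$ is large enough.
\end{proof}

\subsection{Points over a generic graph}

Let $k_0$ be the fraction field of $R$. We call $x\in\XX(k)$ \emph{generic} if its coordinates are algebraically independent over $k_0$. The next lemma is a version for graphs of the restriction theorems in \cite{GHMS04}.

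\begin{lem}\label{geom}
Let $C$ be a smooth projective curve of positive genus over $Y_{\ov k_0}$, with Jacobian $J$. Suppose that Proposition~\ref{mono}(1) holds for the moving constituents of $V_\ell J$. If $x$ is generic and $\Omega\supset k$ is algebraically closed, then the restriction map $C(\Omega(Y))\to C_x(\Omega(B))$ is bijective.
\end{lem}

\begin{proof}
Let $A$ be the largest constant abelian subscheme of $J$. Its Tate module is the space of monodromy invariants \cite[\S4]{Del71}. So by \eqref{surj}, $A$ is also the constant part of $J_x$. By the Lang--N\'eron theorem, if a section of $J$ over $Y_\Omega$ or over $(U_x)_\Omega$ has zero Kummer class with coefficients in $V_\ell J$, then a nonzero multiple of it lies in $A(\Omega)$.

Suppose that two points have the same restriction. Their difference is a section of $J$ that vanishes on $U_x$. Its Kummer class is zero by \eqref{surj}, so a multiple of it is constant, and hence zero. A torsion section that vanishes somewhere is zero. This proves injectivity.

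For surjectivity, identify $F=\ov k_0(Y)$ with the subfield $\ov k_0(B)(x)$ of $\Omega(B)$. Bertini's irreducibility theorem, applied to the finite covers of $Y$, shows that $F$ is algebraically closed in $\Omega(B)$. Let $P\in C(\Omega(B))$. If $P$ is algebraic over $F$ we are done, so assume that it is not.

The point $P$ is defined over $M'(B)$, where $M'$ is a finite Galois extension of a field $M$ generated over $\ov k_0$ by the coordinates of $x$ and further independent elements. The field $M(B)$ is purely transcendental over $F$, so $J(M(B))=J(F)$. Let $\iota\colon C\to J$ be the map $P\mapsto eP-D$, where $D$ is an $F$-rational divisor of degree $e>0$. The Kummer class of $\iota(P)$ in $H(V_\ell J)$ has a finite orbit under monodromy. By Proposition~\ref{mono} it is invariant. So all conjugates of $\iota(P)$ over $M(B)$ have the same class. Taking the trace, we obtain
\begin{equation}\label{mult}
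m\,\iota(P)\in J(F)+A(\Omega)\quad\text{for some }m\ge1.
\end{equation}
Since $P$ is a generic point of $C$, the map $C\to J/A$ is constant. Hence $J=A$.

If the genus is at least two, then $C$ is constant by Torelli's theorem, and $P$ is the restriction of its own pullback along $Y\to B$. If the genus is one, then by \eqref{mult} a translate of $P$ by an element of $A(\Omega)$ is algebraic over $F$, and so lies in $C(F)$. In both cases $P$ is in the image.
\end{proof}

\subsection{Frobenius elements near the comb}

Fix a reduction $R\to\FF_q$. The Hahn field $\kappa=\FF_q((\epsilon^{\QQ}))$ has the same absolute Galois group as $\FF_q$. So the point $\epsilon\psi\in\XX(\kappa)$ has a Frobenius element $\sigma\in\Pi$. It lies in the same coset of $\ov\Pi$ as the Frobenius elements of the points of $\XX(\FF_q)$. We call it the \emph{degenerate Frobenius}.

Let $E$ be an elliptic curve over $Y$, and put $T=T_\ell E$ and $V=V_\ell E$. Let $w_0$ and $w(b_j)$ be the signs of Frobenius on $H^1(\,\cdot\,,j_*V)$ for the components $\ov B\times\{0\}$ and $\{b_j\}\times\ov\PP{}^1$ of the comb.

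Let $c$ be a torsor under $T/\ell^aT$ on $Y$. Let $\cP(c)$ be the set of isomorphism classes of pairs consisting of a $T$-torsor on $\ov U_x$ and an isomorphism of its reduction with $c$. Since $U_x$ is affine, $\cP(c)$ is nonempty. It is a principal homogeneous space under $\Lambda=H^1(\ov U_x,\ell^aT)$. Its finite-level versions are locally constant on $\XX_R$, so $\Pi$ acts on it continuously. There is a natural equivariant map
\[
\rho\colon\cP(c)\to H^1(\ov U_x,V),
\]
compatible with translation by $\Lambda$. If $x$ is a point of $\XX$ over $\FF_q$ or over $\kappa$, then $c$ lifts to a $T$-torsor on $U_x$ if and only if the Frobenius element of $x$ has a fixed point on $\cP(c)$. Indeed, the obstruction lies in $H^2(U_x,\ell^aT)=H^1(\widehat\ZZ,\Lambda)$ and is the class of $\cP(c)$.

\begin{lem}\label{degen}
Put $F=\FF_q(B)$.
\begin{enumerate}
\item We have $\sgn(\sigma\mid H(V))=w_0\prod_jw(b_j)$.
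\item If $\sigma$ has a fixed point on $\cP(c)$, then the restriction of $c$ to the generic point of $U_0$ lifts to $H^1(F,T)$.
\item Let $C$ be the conic of a quaternion algebra $(f_1,f_2)$, where $f_1,f_2$ are units on $Y_R$. There is a finite quotient of $\Pi$, independent of the reduction, with the following property. If $C_0(F)=\emptyset$, and the Frobenius element of $x\in\XX(\FF_q)$ agrees with $\sigma$ in this quotient, then $C_x(F)=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\mathcal B$ the sheaf $V$ is tame along a divisor that is \'etale over the base, and it is lisse at the nodes. So the vanishing cycles of $j_*V$ are supported at the nodes. There they equal $V_j(-1)$ in degree one, where $V_j$ is the stalk at the $j$th node \cite[XIII, XV]{SGA7}. In the Grothendieck group, the cohomology of the generic fibre is therefore the sum of the cohomology of the components of the comb, minus $\sum_j(V_j+V_j(-1))$. The space $V_j(-1)$ is dual to $V_j$, and on each smooth curve $H^2$ is dual to $H^0$. Dual pairs contribute $1$ to $\det(-\sigma)$, and the formula follows.

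(2) The class of $c$ at $\epsilon\psi$ lifts to $H^1(\kappa(B),T)$. Consider the Gauss valuation of $\kappa(B)$. Its residue field is $F$, and $\epsilon\psi$ reduces to $0$, so $T$ and $c$ are unramified there. The value group is divisible, so the inertia group is a pro-$p$ group, where $p=\ch F\neq\ell$. Hence $H^1(\,\cdot\,,T)$ of the decomposition group is $H^1(F,T)$, and restriction to that group gives the lift.

(3) Let $\mathcal D\to\XX_R$ be the finite \'etale cover with fibres $B\setminus U_x$. The tame symbol of $f_1$ and $f_2$ is a unit on $\mathcal D$, and its square root defines an \'etale double cover $\mathcal D'\to\mathcal D$. Take the quotient of $\Pi$ that acts on the fibre of $\mathcal D'$. By the Hasse principle, $C_0$ has a nonsquare tame symbol at some closed point of $B\setminus U_0$. By Hensel's lemma on $\mathcal B$, this point lifts to a point of $\mathcal D$ above $\epsilon\psi$ that is inert in $\mathcal D'$. Hence there is an inert point above $x$, and $C_x$ has no point over the corresponding completion of $F$.
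\end{proof}

\section{Two quantifiers do not suffice}\label{sec:two}

Let $(K_i,S_i,\theta_i(x,y,z))$, for $i\in\mathbb N$, be triples of complexity at most $d$ with $\ch K_i\to\infty$. Assume that $\theta_i(x,y,z)$ has no solution for any $x\in\OO_{S_i}$. We will construct elements $x_i\notin\OO_{S_i}$ of bounded height at which the solutions can be controlled. Fix a nonprincipal ultrafilter on $\mathbb N$. Limits and the phrase ``almost all $i$'' refer to this ultrafilter.

\subsection{Passing to characteristic zero}

Let $k_i$ be the constant field of $K_i$, and let $k$ be the ultraproduct of the $k_i$. It has characteristic zero. Since the complexity is bounded, the triples determine a curve $B$ over $k$, a finite nonempty set $S$ of closed points, and a formula $\theta$ over $K=k(B)$. The field $K$ consists of the elements of the ultraproduct of the $K_i$ that have bounded height (compare \cite{vdDS84}). In particular it is algebraically closed in that ultraproduct. By the Weil bound, $B(k)$ is infinite. Any finitely generated ring $R\subset k$ has reductions $R\to k_i$ for almost all $i$.

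The formula $\theta_i(X,y,z)$ has no solution over $K_i(X)$, since such a solution would specialize to all but finitely many elements of the infinite ring $\OO_{S_i}$. Hence $\theta(X,y,z)$ has no solution over $K(X)$. The constructible subset of the plane that it defines therefore has dimension at most one. Divide it into finitely many closed points and smooth irreducible curves, which we call \emph{strata}. From now on $C$ denotes the smooth projective model of a geometrically irreducible stratum of dimension one.

Choose $Y$ as in Section~\ref{sec:graphs}, with $B^\circ$ disjoint from $S$, and so small that the following hold.
\begin{itemize}
\item The stratification extends over $Y$, and each $C$ extends to a smooth projective family.
\item Each remaining stratum maps to a connected finite \'etale cover of $Y$ of degree greater than one, given by its field of constants over $K(X)$.
\item If $C$ has genus zero, it is the conic of a pair of units on $Y$.
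\item If $C$ has genus one and Jacobian $E$, it comes from an $E[m]$-torsor on $Y$ for some $m$. We write $c_\ell$ for the $\ell$-primary part of this torsor.
\item If $C$ is isotrivial of genus at least two, then $C=(Z\times Y')/G$ over $\ov Y$. Here $Y'\to\ov Y$ is a connected \'etale Galois cover with group $G$, and $Z$ is a curve over $\ov k$ with an action of $G$.
\end{itemize}

Let $t\in K$ be nonconstant, with poles only in $S$. By Bertini's theorem, applied to $(t,X)\colon Y\to\mathbb A^2$, condition \eqref{A} holds after replacing $X$ by $X-\mu t-\lambda$ for suitable $\mu,\lambda\in k$. This is a translation by an $S$-integer, so we may assume \eqref{A}.

Let $\ell$ run over $2$ and the prime divisors of the integers $m$. Let $\cC$ consist of the moving constituents of the $\ell$-adic Tate modules of all the Jacobians, together with the moving constituents given by irreducible representations of the groups $G$. Choose an even $n$ for which Proposition~\ref{mono} holds, with $r$ greater than twice the genus of every $C$.

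For $b\in U_0(k)$ and each pair $(E,\ell)$, the sign $w(b)$ computed over $k_i$ has the same value for almost all $i$. Since $U_0(k)$ is infinite, we can choose $b_1,\dots,b_n$ so that, for each pair, these $n$ signs agree. This fixes $\XX$. We now fix $R$, large enough for all the data above and for Lemma~\ref{inv}.

Let $\sigma_i\in\Pi$ be the degenerate Frobenius over $k_i$, and put $\sigma=\lim\sigma_i$. Since $n$ is even, Lemma~\ref{degen}(1) gives, for almost all $i$,
\begin{equation}\label{sign}
\sgn(\sigma_i\mid H(V_\ell E))=w_0 .
\end{equation}

\subsection{Prescribing fixed vectors}

The next lemma controls the Selmer classes that are forced by the sign. Its rank-lowering step is a linear-algebra analogue of the twisting argument of Mazur and Rubin \cite{MR10}.

\begin{lem}\label{steer}
For each of the spaces $N=N(V_\ell E)$ there are subspaces $L_i\subset N^{\sigma_i}$, with limit $L$, such that the following hold.
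\begin{enumerate}
\item The dimension of $L$ is $0$ if $\sgn(\sigma\mid N)=1$, and is $1$ otherwise.
\item Every neighbourhood of $\sigma$ in $\sigma\ov\Pi$ contains an element $g$ with $N^g=L$ for all the spaces $N$ at once.
\end{enumerate}
\end{lem}

\begin{proof}
We ignore the spaces that are zero. The sheaf $V_\ell E$ is geometrically semisimple with trivial determinant. By Proposition~\ref{mono}, over $\ov\QQ_\ell$ one simple factor of the monodromy group acts on $N$, in one of the following ways.
\begin{enumerate}
\item[(a)] $V_\ell E$ is irreducible, and the factor is $\mathrm{SO}(N)$.
\item[(b)] $V_\ell E=\chi\oplus\chi$ with $\chi^2=1$. Then $N=N(\chi)\otimes W$ with $\dim W=2$, and the factor is $\mathrm{Sp}(N(\chi))$.
\item[(c)] $V_\ell E=\chi\oplus\chi^{-1}$ with $\chi^2\ne1$. Then $N=N_1\oplus N_2$ with dual isotropic summands, the factor is $\mathrm{SL}(N_1)$, and $\sigma$ preserves the summands.
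\item[(d)] As in (c), except that $\sigma$ interchanges the summands.
\end{enumerate}
The element $\sigma$ normalizes the factor, so in case (b) it lies in $\mathrm{Sp}(N(\chi))\otimes\mathrm{GL}(W)$. A general element of $\mathrm{Sp}$, or of a coset of $\mathrm{SL}$, avoids any given finite set of eigenvalues. So in cases (b) and (c), a general element of the coset of $\sigma$ has no fixed vector, and the sign is $1$.

When the sign is $1$ we put $L_i=0$. When it is $-1$ we have $N^{\sigma_i}\ne0$ for almost all $i$, and we choose a line $L_i$ in this space. These choices must be compatible. Suppose that $N$ and $N'$ share a factor and are of type (a) or (d). By Proposition~\ref{mono}(2) they are isomorphic over $\ov\QQ_\ell$ as orthogonal representations of $\ov\Pi$. The two actions of $\sigma_i$ differ by an isometry that commutes with $\ov\Pi$. In case (a) this isometry is $\pm1$. In case (d) it is $(\lambda,\lambda^{-1})$, and it can be removed by conjugation because $\sigma_i$ interchanges the summands.

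Hence there are isomorphisms $\iota_i\colon N\to N'$, which we may take over $\QQ_\ell$, that commute with $\ov\Pi$ and either commute with $\sigma_i$ or, in case (a) only, anticommute with it. Scale them to have norm one. By irreducibility their limit is an isomorphism. In the commuting case we require that $L_i'=\iota_i(L_i)$. After these identifications a factor of type (d) carries at most one line. A factor of type (a) carries at most two, one fixed by $\sigma$ and one on which $\sigma$ acts by $-1$.

Let $G_\ell$ be the identity component of the Zariski closure, over $\QQ_\ell$, of $\ov\Pi$ acting on all the $\ell$-adic spaces $N$. It is semisimple. So every open subgroup of $\ov\Pi$ has an image containing a neighbourhood of $1$ in $G_\ell(\QQ_\ell)$. The same holds in $\prod_\ell G_\ell(\QQ_\ell)$, because the factors are locally pro-$\ell$ for distinct primes $\ell$. Let $G'_\ell$ be the identity component of the subgroup of $G_\ell$ that fixes all the spaces $L$ pointwise. Every neighbourhood of $1$ in $G'_\ell(\QQ_\ell)$ is Zariski dense in $G'_\ell$, and the condition $N^g=L$ is Zariski open on $\sigma G'_\ell$. It therefore suffices to satisfy this condition for one $N$ at a time, over $\ov\QQ_\ell$. We have already done so in cases (b) and (c).

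In cases (a) and (d), choose $g\in\sigma G'_\ell(\ov\QQ_\ell)$ for which $\Phi=N^g$ has least dimension, and suppose that $\Phi\ne L$. The sign is constant on the coset, so $\dim\Phi/L\ge2$. We claim that there are $a,b\in N$ which are orthogonal to the lines carried by the factor, which induce independent linear forms on $\Phi$, and for which
\[
a\wedge b\colon v\longmapsto\langle v,a\rangle b-\langle v,b\rangle a
\]
lies in the Lie algebra of the factor.

In case (a) this is clear, since a line on which $g$ acts by $-1$ is not contained in $\Phi$. In case (d) we need $a\in N_1$ and $b\in N_2$ with $\langle a,b\rangle=0$. The space $\Phi$ projects injectively to both summands, so each summand induces every linear form on $\Phi$. If $\dim\Phi/L\ge3$, choose $a$ first. The vectors of $N_2\cap L^\perp\cap a^\perp$ still induce a space of forms of dimension at least two, so $b$ exists. If $\dim\Phi/L=2$, choose $a$ and $b$ inducing independent forms on $\Phi/L$. The spaces $N_1\cap\Phi^\perp$ and $N_2\cap\Phi^\perp$ have codimension at most $3$ in dual spaces of dimension at least $9$, so they pair nontrivially. Adding elements of these spaces to $a$ and $b$, we can make $\langle a,b\rangle=0$. This proves the claim.

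For small $\lambda\neq0$, the element $u=\exp(\lambda\,a\wedge b)$ lies in $G'_\ell$. The map $u-1$ has image $\operatorname{span}(a,b)$ and kernel $\{a,b\}^\perp$. If $guv=v$, then
\[
(u-1)v=(g^{-1}-1)v\in\operatorname{span}(a,b)\cap\Phi^\perp=0 .
\]
So $N^{gu}=\Phi\cap\{a,b\}^\perp$, which contradicts the choice of $g$.
\end{proof}

We can now choose the elements $x_i$. For each torsor $c_\ell$, fix a torsion-free subgroup $\Lambda_0=\ell^e\Lambda$ of the corresponding group $\Lambda$. Take $g$ as in Lemma~\ref{steer}, so close to $\sigma$ that the two elements agree on the finite sets $\cP(c_\ell)/\Lambda_0$ and in the finite quotients of Lemma~\ref{degen}(3).

Fix a finite quotient of $\Pi$ and a hypersurface in $\XX$ over $k_0$. For almost all $i$, the image of $g$ lies in the Frobenius coset over $k_i$, and the geometric monodromy in this quotient is the same over $\ov k_i$ as over $\ov k$. By the Chebotarev density theorem, some point of $\XX(k_i)$ off the hypersurface has a Frobenius element with the same image as $g$. There are only countably many quotients and hypersurfaces. A diagonal argument therefore gives points $x_i\in\XX(k_i)$, with Frobenius elements $g_i\in\sigma_i\ov\Pi$, such that
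\[
\lim g_i=g\qquad\text{and}\qquad x=(x_i)\in\XX(k)\text{ is generic.}
\]
The function $x_i$ has height $n$ and has poles at the points $b_j$, so $x_i\notin\OO_{S_i}$.

\subsection{Curves of genus different from one}

\begin{lem}\label{bounded}
The formula $\theta(x,y,z)$ has no solution over $K$. For almost all $i$, every solution of $\theta_i(x_i,y,z)$ over $K_i$ lies on a curve $C$ of genus one.
\end{lem}

\begin{proof}
Suppose that, for almost all $i$, a stratum which is not a geometrically irreducible curve contains a solution. Then a connected \'etale cover of $Y$ of degree greater than one has a section over $U_x$, because $K$ is algebraically closed in the ultraproduct. This contradicts \eqref{surj}.

Suppose that $C$ has genus zero. There is no solution at the $S$-integer $0$, so $C_0(K_i)$ is finite, and hence empty. By Lemma~\ref{degen}(3), $C_{x_i}(K_i)$ is empty for almost all $i$.

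Suppose that $C$ has positive genus. By Lemma~\ref{geom}, a point of $C_x(K)$ is the restriction of a unique point of $C(\ov k(Y))$. By uniqueness that point is defined over $k(Y)=K(X)$. Since $\theta(X,y,z)$ has no solution over $K(X)$, the first assertion follows.

It remains to exclude solutions $P_i\in C_{x_i}(K_i)$ when $C$ has genus at least two. By the first assertion, their heights cannot be bounded.

If $C$ is not isotrivial, then neither is $C_x$, since $x$ is generic. After a finite base change, $C_x$ has a semistable model with nonzero Kodaira--Spencer class. The same is then true of its reductions, for almost all $i$. For such a family, Szpiro \cite{Szp81} bounds the degree of the relative dualizing sheaf on any section in terms of the genera of the base and the fibre and the number of singular fibres. On the stable model, this sheaf becomes ample after adding a fixed number of fibres. So the $P_i$ have bounded height, which is a contradiction.

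Now let $C=(Z\times Y')/G$ be isotrivial. Let $W$ be the smooth projective model of the connected curve $\ov U_x\times_{\ov Y}Y'$. The point $P_i$ is an equivariant map $f_i\colon W_i\to Z_i$ over $\ov k_i$. It is nonconstant for almost all $i$, since the heights are unbounded. Factor it as a separable map $f_i'\colon W_i\to Z_i'$ followed by a power of the relative Frobenius. The curve $Z'_i$ has the same genus $\gamma\geq2$ as $Z$ and inherits the action of $G$. By the Riemann--Hurwitz formula the degree of $f'_i$ is bounded. So over the ultraproduct $\Omega$ of the fields $\ov k_i$ we obtain a nonconstant equivariant map $f'\colon W\to Z'$.

We claim that $Z'$ is defined over $\ov k_0$. The image $J'$ of its Jacobian in the Jacobian of $W$ is an abelian subvariety, so it is defined over a finite extension of $\ov k_0(\XX)$. The representation $H^1(W,\ov\QQ_\ell)$ is a sum of spaces $H(\VV)$, where $\VV$ runs over irreducible representations of $G$. Each nonzero $N(\VV)$ has dimension greater than $2\gamma$ and stays irreducible on open subgroups. Hence $V_\ell J'$ lies in the part with trivial monodromy, and $J'$ is constant. The claim follows from Torelli's theorem.

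Lemma~\ref{geom} now applies to $(Z'\times Y')/G$ and shows that $f'$ extends to an equivariant map $Y'_\Omega\to Z'$. Reduce this map and compose with Frobenius. We find that $P_i$ is the restriction of a point of $C(\ov k_i(Y))$ for almost all $i$.

This point is unique. Indeed, by \eqref{surj} the curve $\ov U_{x_i}\times_{\ov Y}Y'$ maps onto the first homology of $Y'_i$ with coefficients in $\FF_\ell$ for almost all $i$, and hence also with coefficients in $\ZZ_\ell$. The difference of two extensions of $f_i$ is then a map to the Jacobian of $Z_i$ which is zero on homology. So it is constant, and therefore zero. By uniqueness the point is defined over $K_i(X)$. It gives a solution of $\theta_i(X,y,z)$, which is a contradiction.
\end{proof}

\subsection{Curves of genus one}

Let $E$ be an elliptic curve over a global function field $F$, and let $\ell\ne\ch F$. By local duality the groups $H^1(F_v,E)[\ell^\infty]$ are finite. So the Tate module of $H^1(F,E)$ is that of $\Sha(E/F)$. If $\Sha(E/F)$ is finite, the Kummer sequence gives
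\begin{equation}\label{kummer}
E(F)\otimes\ZZ_\ell=H^1(F,T_\ell E).
\end{equation}

\begin{lem}\label{genusone}
Let $C$ have genus one and Jacobian $E$, and assume that $\Sha(E_0/K_i)$ is finite for almost all $i$. Then, for almost all $i$, no solution of $\theta_i(x_i,y,z)$ lies on $C$.
\end{lem}

\begin{proof}
\noindent{\bf Case 1.} Suppose that $C_0(K_i)\ne\emptyset$ for almost all $i$. There is no solution at $0$, so this set is finite. Hence $E_0(K_i)$ is finite. Put $V=V_2E$. By \eqref{kummer}, Frobenius has no fixed vector on $H^1(\ov U_0,V)$. So $w_0=1$, and $I(V)^{\sigma_i}=0$ by Lemma~\ref{inv}. Now \eqref{sign} gives $\sgn(\sigma\mid N(V))=1$, so $N(V)^g=0$.

The elements $g_i$ and $\sigma_i$ act in the same way on $I(V)$, and $\lim g_i=g$. Hence $H(V)^{g_i}=0$ for almost all $i$. Since $E_{x_i}(K_i)\otimes\QQ_2$ embeds in this space, $E_{x_i}(K_i)$ is finite. The heights of torsion points are bounded in terms of the heights of the coefficients of a Weierstrass equation \cite{Zim76}, and there is a finite map $C\to E$. So the points of $C_{x_i}(K_i)$ have bounded height. By Lemma~\ref{bounded}, for almost all $i$ none of them is a solution.

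\noindent{\bf Case 2.} Suppose that $C_0(K_i)=\emptyset$ for almost all $i$. Then at $0$ the $E[m]$-torsor that defines $C$ does not come from a point of $E_0(K_i)$. By \eqref{kummer} there is a prime $\ell$ such that, for almost all $i$, the torsor $c_\ell$ does not lift to $H^1(K_i,T_\ell E_0)$. By Lemma~\ref{degen}(2), $\sigma_i$ has no fixed point on $\cP=\cP(c_\ell)$.

Suppose that $C_{x_i}(K_i)\neq\emptyset$ for almost all $i$. Then at $x_i$ the torsor $c_\ell$ comes from a point of $E_{x_i}(K_i)$. The Kummer torsor of this point gives an element $\xi_i\in\cP$ that is fixed by $g_i$, with $\rho(\xi_i)\in H(V_\ell E)=I\oplus N$. Write
\[
\rho(\xi_i)=\alpha_i+v_i,\qquad \alpha_i\in I^{g_i}=I^{\sigma_i},\quad v_i\in N^{g_i}.
\]
Since $\cP$ is compact, the $v_i$ have a limit, and it lies in $N^g=L$. Choose $v'_i\in L_i$ with the same limit. The image of $\Lambda_0$ in $H^1(\ov U_x,V_\ell E)$ is open. So for almost all $i$ there is an element $\xi'_i\in\xi_i+\Lambda_0$ with $\rho(\xi'_i)=\alpha_i+v'_i$.

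The vector $\alpha_i+v_i'$ is fixed by $\sigma_i$, so $\sigma_i\xi'_i-\xi'_i$ is a torsion element of $\Lambda$. It lies in $\Lambda_0$, because $\sigma_i$ and $g_i$ agree on $\cP/\Lambda_0$ for almost all $i$. Since $\Lambda_0$ is torsion-free, $\sigma_i$ fixes $\xi'_i$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that no value $c(d)=i$ works. Choose a counterexample $(K_i,S_i,\theta_i)$ for each $i$, and construct the elements $x_i\notin\OO_{S_i}$ as above. Their heights remain bounded when we undo the translation by $\mu t+\lambda$. By Lemmas~\ref{bounded} and~\ref{genusone}, the formula $\theta_i(x_i,y,z)$ has no solution for almost all $i$. This contradicts the choice of the counterexamples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uncond}]
We argue in the same way. The construction of the $x_i$ and Lemma~\ref{bounded} use no assumption on Tate--Shafarevich groups. By that lemma, for almost all $i$ every solution lies on a component of genus one. Solutions of height at most $f(h(x_i))$ for almost all $i$ would give a solution of $\theta(x,y,z)$ over $K$, which the same lemma excludes.
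\end{proof}

\section{Three quantifiers suffice with bounded complexity}\label{sec:three}

In this section we prove Theorem~\ref{exact}. The surfaces, the reciprocity argument and the descent are due to Sun. We only choose parameters whose degrees do not depend on the characteristic.

\subsection{Sun's surfaces}

Let $K=\FF_p(t)$ with $p$ odd. Let $a_0,a_1\in K\setminus\{0,1\}$ and $f_0,f_1\in K^\times$. Consider the following equation in the unknowns $y_0,y_1,w$:
\begin{equation}\label{K3}
w^2=A(A-1)B(1-B),\qquad A=a_0+f_0y_0^2,\quad B=a_1+f_1y_1^2 .
\end{equation}
We use this special case of \cite[Proposition 3.1 and (4.2)--(4.4)]{Sun26b}.

\begin{prop}[Sun]\label{sun}
Suppose that the six elements $a_i,1-a_i,f_i$ are independent in $K^\times/{\pm K^{\times2}}$. Let $\Sigma$ be a finite set of primes that contains $\infty$ and their supports. Suppose that for each $\pp\in\Sigma$ we are given a solution of \eqref{K3} over $K_\pp$ with $y_0y_1w\ne0$, and that $\prod_{\pp\in\Sigma}(A,B)_\pp=1$. Suppose that for $i=0,1$ there is a prime in $\Sigma$ at which $a_i$ has valuation $1$, while the other five elements and the given $A(A-1)$ and $B(1-B)$ are units. If the Tate--Shafarevich groups of elliptic curves over $K$ are finite, then \eqref{K3} has a solution over $K$.
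\end{prop}

Now let $p\equiv3\pmod4$ be large. We refer to the prime $t-j$ simply as $j$. Choose $s,s'\in\FF_p$ such that $s$ and $1-s$ are nonzero squares, while $s'$ and $1-s'$ are nonsquares. Put
\[
f_0=t,\qquad f_1=t(t-1)(t-2),\qquad M=t(t-1)\cdots(t-7).
\]
By interpolation there are polynomials $P_0$ and $P_1$ of degree $10$, with leading coefficients $1$ and $s$, such that $\alpha=P_0/f_1$ and $a_1=P_1/(t-3)^{10}$ have the following properties.
\begin{itemize}
\item The function $\alpha$ has simple poles at $0,1,2$, with residue $1$ at $0$. It takes the value $s$ at $3,5,7$. It has a simple zero at $4$, and $1-\alpha$ has a simple zero at $6$.
\item The function $a_1$ takes the value $s'$ at $0$ and the value $s$ at $1,2,4,6,\infty$. It has a simple zero at $5$, and $1-a_1$ has a simple zero at $7$. Moreover $P_1(3)=f_1(3)$.
\end{itemize}
For $\gamma\in\{1,-1,t\}$ and $x\in K$, put $a_0=\alpha+\gamma M^2x^2$.

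\begin{lem}\label{sound}
If $x\in\FF_p[t]$, then \eqref{K3} has no solution over $K$.
\end{lem}

\begin{proof}
Suppose that there is a solution. Recall that $-1$ is a nonsquare at every prime of degree one. At $0$ the quotient $a_0/f_0$ is a square, so $A$ has a pole of odd order. At $1$ and $2$ the valuations of $a_0$ and $f_0y_0^2$ have different parity, so $A$ has a pole. At $\infty$ the function $a_0$ has a pole, and either its order is even or $a_0/f_0$ is a square. So $A$ has a pole there too.

At these four primes $f_1$ has odd valuation, so $B$ either has a pole or is congruent to $a_1$. In particular $w\ne0$. Since $A(A-1)$ is a local square, so is $B(1-B)$, and this rules out a pole of $B$. Hence $(A,B)_\pp=(A,a_1)_\pp$, which is $-1$ at $0$ and is $1$ at $1,2,\infty$.

At any other prime, a pole of $A$ or $B$ has even order. For $B$ at the prime $3$ this holds because $a_1/f_1$ is a square there. If $A$ has a zero, then $A$ equals $-B(1-B)$ up to a square, so $(A,B)_\pp=1$. The same argument applies if $B$ has a zero. Otherwise both valuations are even, and again $(A,B)_\pp=1$. This contradicts Hilbert reciprocity.
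\end{proof}

\begin{lem}\label{complete}
Assume that the Tate--Shafarevich groups of elliptic curves over $K$ are finite. Suppose that $x$ is integral at $0,\dots,7$ and has a pole at a finite prime $\pp$ at which $a_1(1-a_1)$ is a unit. Then \eqref{K3} has a solution over $K$ for some $\gamma\in\{1,-1,t\}$.
\end{lem}

\begin{proof}
The product of the three elements $-\gamma t$ is a square, so we can choose $\gamma$ such that $-\gamma t$ is a square at $\pp$. The valuations at $4,5,6,7$, and then at $1$ and $0$, show that the six elements are independent. Take $\Sigma$ as in Proposition~\ref{sun}. It contains $\pp$ and $0,\dots,7$.

At $0,1,2,\infty$ we get a local solution by taking $y_0$ large and $y_1$ small. At $3$ we take both small. At any other prime, $f_1$ is a unit and $a_1$ is integral. By the Weil bound we can then choose a unit $y_1$ that makes $B(1-B)$ a unit of either square class. At $4$ and $5$ we combine this with a unit $y_0$ for which $A(A-1)$ is a unit. At the remaining primes other than $\pp$ we take $y_0$ large.

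At $\pp$ we have $A=t(y_0-e)(y_0+e)$ for some $e\in K_\pp$ of negative valuation. So we can choose $y_0$ such that $A$ has a simple pole. By the Weil bound, $B$ and $1-B$ can be made units that are both squares, or units that are both nonsquares. Both choices give local solutions, and they give opposite values of $(A,B)_\pp$. One of them makes the product of the symbols equal to $1$, and Proposition~\ref{sun} applies.
\end{proof}

\subsection{The exact number of quantifiers}

\begin{proof}[Proof of Theorem~\ref{exact}]
Theorem~\ref{main} gives $m\ge3$. For the reverse inequality, let $p\equiv3\pmod 4$ be large. The function $a_1(1-a_1)$ has at most $20$ zeros in $\ov\FF_p$. So there is a translation $t\mapsto t+c$, with $c\in\FF_p$, that moves this set to a disjoint one. Take the three equations \eqref{K3} and their three translates. By Lemma~\ref{sound}, none of them is soluble when $x\in\FF_p[t]$. By Lemma~\ref{complete}, one of them is soluble when $x\notin\FF_p[t]$, unless $x$ has a pole at one of at most $16$ fixed primes $\pi=t-j$.

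For each of these primes we add the equation
\[
\pi(y_0^2+y_1^2)-w^2=1-\pi^2+\pi x^2 .
\]
The form on the left is anisotropic exactly at $\pi$ and $\infty$. By the Hasse--Minkowski theorem, the equation is soluble if and only if its right side is a nonsquare at both primes. This always holds at $\infty$, and it holds at $\pi$ exactly when $x$ has a pole there.

The disjunction of all these equations is soluble if and only if $x\notin\FF_p[t]$. It has three unknowns, and its complexity is bounded independently of $p$.
\end{proof}

\end{document}
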